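\documentclass{amsart}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\Sph{\mathbb{S}^{n-1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bD{\mathbf{D}}
\newcommand\hP{\hat P}
\newcommand\pa{\partial}
\newcommand\ang[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Nonlinear Helmholtz eigenfunctions]{An elementary construction of nonlinear Helmholtz eigenfunctions}
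\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gell-Redman, Hassell, Shapiro and Zhang constructed small solutions of
$(\Delta_g+V-\lambda^2)u=N[u]$ with prescribed incoming data on asymptotically conic manifolds of dimension $n$. Here $N[u]$ is a polynomial in $u$, $\bar u$ and their first and second derivatives, vanishing to order $p$, with $(p-1)(n-1)/2>2$. We give a short proof of their theorem on the existence, asymptotics and uniqueness of these solutions. It uses no microlocal analysis and assumes no resolvent estimate. The linear theory is replaced by one differential inequality in the radial variable, which controls the radiation condition and all the required angular derivatives at the same time.
\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of a theorem of Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} about the equation
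\begin{equation}\label{eq}
Pu=N[u].
\end{equation}
In the model case $P=\Delta-\lambda^2$, where $\Delta$ is the nonnegative Laplacian on $\RR^n$ and $\lambda>0$, and $N[u]=\kappa|u|^{p-1}u$ with $\kappa$ constant. The solutions are then the profiles of standing waves for a nonlinear Schr\"odinger equation.

Put $\nu=(n-1)/2$ and use polar coordinates $(r,y)$. The scattering solutions of $Pu=0$ behave at infinity like the sum of an incoming wave $r^{-\nu}e^{-i\lambda r}f(y)$ and an outgoing wave $r^{-\nu}e^{i\lambda r}b(y)$, and $f$ may be chosen freely. The theorem says that small incoming data $f$ can also be prescribed for \eqref{eq}.

\subsection{Main results}
Let $p\geq2$ and $k$ be integers, and $\delta$ a real number, with
\begin{equation}\label{hyp}
(p-1)\nu>2,\qquad k>\nu,\qquad 0<\delta\leq(4p)^{-1}.
\end{equation}
Let $\chi(r)$ be a smooth cutoff that vanishes for small $r$ and equals $1$ for large $r$, and let $\Delta_0$ be the Laplacian on the sphere. We use the incoming wave and a mollified version of it:
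\[
u_-=\chi r^{-\nu}e^{-i\lambda r}f,\qquad
u_-^\sharp=\chi r^{-\nu}e^{-i\lambda r}f_r,\qquad
f_r=(1+r^{-2}\Delta_0)^{-1}f .
\]
Uniqueness is expressed through the space $H_+=H_+^{2,-1/2-\delta;1,k}$ of outgoing functions from \cite{GHSZ}, whose norm is recalled in \eqref{Hplus}. A solution of \eqref{eq} means a function in $H^2_{\rm loc}$ that satisfies it almost everywhere.

\begin{thm}[Euclidean case]\label{main1}
Let $P=\Delta-\lambda^2$ on $\RR^n$ and $N[u]=\kappa|u|^{p-1}u$ with $p$ odd, and assume \eqref{hyp}. There are $\epsilon,\eta,C>0$ such that the following hold whenever $\|f\|_{H^{k+2}(\Sph)}<\epsilon$.
\begin{enumerate}
\item Equation \eqref{eq} has exactly one solution $u$ with $\|u-u_-^\sharp\|_{H_+}<\eta$. It is of class $C^2$, and $\|u-u_-^\sharp\|_{H_+}\leq C\|f\|_{H^{k+2}}$.
\item There is $b\in H^k(\Sph)$ such that
\begin{equation}\label{expansion}
u=r^{-\nu}\big(e^{-i\lambda r}f(y)+e^{i\lambda r}b(y)+O(r^{-1/2+\delta})\big),\qquad r\to\infty .
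\end{equation}
The remainder estimate holds in $H^k(\Sph)$, and hence uniformly in $y$.
\item Every solution $\tilde u$ with $\|\tilde u-u_-\|_{H_+}<\eta$ equals $u$. Moreover, $u-u_-\in H_+$ if and only if $f\in H^{k+3}$, and in that case $\|u-u_-\|_{H_+}\leq C\|f\|_{H^{k+3}}$.
\end{enumerate}
\end{thm}

Now let $M$ be a compact connected $n$-manifold with nonempty boundary, let $x$ be a boundary defining function, and put $r=1/x$. A metric $g$ on the interior $M^\circ$ is \emph{asymptotically conic} if
\[
g=dr^2+r^2h(1/r)\quad\text{on the \emph{end} }\{r\geq r_0\}\cong[r_0,\infty)\times\pa M ,
\]
where $h(x)$ is a family of metrics on $\pa M$, smooth down to $x=0$. In this setting $\Delta_0$ is the Laplacian of $h(0)$, and $\chi$ is supported in $r>r_0$.

\begin{thm}[Asymptotically conic case]\label{main2}
Let $(M^\circ,g)$ be asymptotically conic, let $V\in x^2C^\infty(M)$ be real, and let $P=\Delta_g+V-\lambda^2$. Let $N[u]$ be a finite sum of monomials of degree at least $p$, with coefficients in $C^\infty(M)$, in $u$, $\bar u$ and their derivatives of order at most two. On the end these derivatives are taken along $\pa_r$ and $r^{-1}\pa_{y_j}$. If \eqref{hyp} holds, then so do all the conclusions of Theorem~\ref{main1}, with $\pa M$ in place of $\Sph$.
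\end{thm}

Theorem~\ref{main1} is the special case in which $M$ is the radial compactification of $\RR^n$.

\begin{rem}
Parts (i) and (ii) contain the existence and asymptotics asserted in \cite{GHSZ}, and (iii) contains the uniqueness. One point in the 2019 preprint of \cite{GHSZ} needs correction. It states, for $f$ small in $H^{k+2}$, that there is \emph{exactly} one solution with $u-u_-$ small in $H_+$. By (iii) there is none if $f\notin H^{k+3}$, the reason being that $u$ is smoother than $u_-$. The statement holds as written for $f$ small in $H^{k+3}$, by (iii), and for all $f$ small in $H^{k+2}$ once $u_-$ is mollified, by (i). The journal version assumes $f\in H^{k+4}$ and is not affected.
\end{rem}

\subsection{Strategy of the proof}
On $\RR^n$, the substitution $u=r^{-\nu}e^{i\lambda r}w$ turns the inhomogeneous Helmholtz equation into
\[
-w''-2i\lambda w'+r^{-2}\Lambda w=G,\qquad \Lambda=\Delta_0+\nu(\nu-1),
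\]
where a prime denotes $\pa_r$. Suppose that $\Lambda>0$, and write $|a|_j^2=\ang{\Lambda^ja,a}$ for functions on the sphere. Pair the equation with $r^{2-2\delta}\Lambda^kw'$ and take real parts. The term containing $\lambda$ disappears, and we are left with
\begin{multline*}
\frac{d}{dr}\Big[r^{2-2\delta}\big(|w'|_k^2-r^{-2}|w|_{k+1}^2\big)\Big]\\
=r^{1-2\delta}\big((2-2\delta)|w'|_k^2+2\delta r^{-2}|w|_{k+1}^2\big)
-2r^{2-2\delta}\Re\ang{\Lambda^kG,w'} .
\end{multline*}
The first term on the right is positive. The bracket on the left is nonpositive at any radius where $w'=0$. We therefore solve the Neumann problem for $w$ on large balls, where all solutions are smooth, and the identity provides bounds that do not depend on the ball.

Two adjustments make this work in general. We let $\Lambda$, and with it the norms $|\cdot|_j$, depend on $r$, so that the angular part of the operator never has to be commuted with anything. We also change the phase $\lambda r$ by $O(1/r)$, which adds a constant to $\Lambda$ and makes it positive.

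The outcome is that a source $G$ of size $r^{-2}$ produces a solution $w$ of size at most $r^\delta$, with angular derivatives. The error made by the incoming wave is a source of size $r^{-2}$. The nonlinearity is a source of size $r^{-(p-1)\nu+p\delta}$. Since $(p-1)\nu\in\frac12\mathbb Z$, \eqref{hyp} gives
\begin{equation}\label{room}
(p-1)\nu-p\delta\geq\tfrac52-\tfrac14>2 ,
\end{equation}
and the contraction mapping theorem applies.

We take for granted the basic theory of Sobolev spaces, interior elliptic regularity, and the following two facts. In both, $Q$ is the Laplacian plus a first order operator with smooth complex coefficients.
\begin{itemize}
\item \emph{Fredholm alternative} \cite[Chapter 5]{Ta}. On a compact manifold with smooth boundary, suppose that $Qw=0$ has no nonzero smooth solution with vanishing normal derivative. Then $Qw=G$ has a smooth solution with vanishing normal derivative for every smooth $G$.
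\item \emph{Unique continuation} \cite{Ar}. On a connected manifold, a solution of $Qw=0$ that vanishes on a nonempty open set vanishes identically.
\end{itemize}

\subsection{Previous literature}
Guti\'errez \cite{Gu} constructed small nonlinear Helmholtz eigenfunctions by a contraction in $L^q$. The proof in \cite{GHSZ} rests on Melrose's scattering calculus and radial point estimates \cite{Me}, Vasy's Fredholm theory on spaces of variable order, and the module regularity of \cite{HMV}. See \cite{HJS} for a recent account of these methods. From \cite{GHSZ} we keep the plan of solving for an outgoing correction to an explicit incoming wave. We also keep the observation, which they take from \cite{HV}, that one radial and $k$ angular derivatives suffice for products. Gell-Redman, Hassell and Shapiro \cite{GHS} later removed the loss of derivatives between $f$ and $b$, by combining the resolvent estimates of \cite{GHSZ} with an analysis of the Poisson operator. We do not reprove that refinement.

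Our linear result, Theorem~\ref{linear}, is a close relative of the resolvent estimates proved microlocally in \cite{GHSZ} and by Vasy \cite{Va}, who also conjugates by the outgoing oscillation. The ideas in its proof have a long history. For $k=0$ the identity above gives radiation condition bounds of the kind due to Ikebe and Sait\=o \cite{IkS}. Ito and Skibsted \cite{IS} proved such bounds on manifolds with ends, using a corrected phase and no microlocal analysis. The identity is also the fixed-frequency form of the $r^p$-weighted identity of Dafermos and Rodnianski \cite{DR}. For energies on spheres in the asymptotically conic setting, see \cite{RT}. Our proof of injectivity combines a monotone functional, as in Kato \cite{Ka}, with logarithmic convexity, as in Agmon and Nirenberg \cite{AN}. The compactness step follows Eidus \cite{Ei}, and imposing the radiation condition at a finite radius is familiar from numerical analysis \cite{BGT}.

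The contribution of this article is to run the classical identity in the $r$-dependent norms $|\cdot|_k$ on truncated manifolds, and to show that the resulting estimate suffices for the nonlinear problem in the whole range \eqref{hyp}.

\subsection{Outline of this paper}
Section~\ref{sec:spaces} introduces the conjugated operator and the function spaces, states the linear theorem, and estimates products. The linear theorem is proved in Section~\ref{sec:linear}, and Theorem~\ref{main2} in Section~\ref{sec:proof}.

\section{Weighted Sobolev spaces}\label{sec:spaces}

\subsection{The conjugated operator}
Write $M_T=\{r\leq T\}$. Let $dy$ be the measure of $h(0)$ and $\ang{\cdot,\cdot}$ the inner product of $L^2(\pa M,dy)$. The norm of $H^j=H^j(\pa M)$ is $\|(1+\Delta_0)^{j/2}a\|_{L^2}$. We regard functions on the end as functions of $r$ with values in functions on $\pa M$.

On the end the Riemannian measure is $dg=m^2\,dr\,dy$, where $m=r^\nu\rho$ and $\rho$ is positive, smooth up to $\pa M$, and equal to $1$ there. Since $\Delta_g=-m^{-2}\pa_rm^2\pa_r+r^{-2}\Delta_{h(1/r)}$, for any constant $c\geq0$ we have
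\begin{equation}\label{normal}
mPm^{-1}=-\pa_r^2-\omega^2+r^{-2}\Lambda ,
\end{equation}
where
\[
\omega=(\lambda^2+cr^{-2})^{1/2},\qquad
\Lambda=\Lambda(r)=\rho\,\Delta_{h(1/r)}\,\rho^{-1}+r^2(m''/m+V)+c .
\]
The operator $\Lambda$ is elliptic and symmetric on $L^2(\pa M,dy)$, and its coefficients are smooth in $x=1/r\in[0,1/r_0]$. We fix $c$ so that $\Lambda\geq1$. For integers $j\geq0$ put
\[
|a|_j^2=\ang{\Lambda(r)^ja,a} .
\]
By ellipticity this norm is equivalent to that of $H^j$, uniformly in $r$. As $\pa_r=-r^{-2}\pa_x$ and $\pa_x(\Lambda^j)$ is a differential operator of order at most $2j$,
\begin{equation}\label{slow}
|\ang{(\Lambda^j)'a,a}|\lesssim r^{-2}|a|_j^2 .
\end{equation}

Let $\phi$ be the primitive of $\omega$ for which $\phi-\lambda r\to0$ at infinity. Then $\phi-\lambda r$ is smooth in $1/r$. Extend $m$ to a smooth positive function, and $\phi$ to a smooth real function, on $M^\circ$. Our model outgoing wave is
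\begin{equation}\label{psi}
\psi=m^{-1}e^{i\phi}=r^{-\nu}e^{i\lambda r}\theta ,
\end{equation}
where $\theta\in C^\infty(M)$ has no zeros and equals $1$ on $\pa M$. Set $\hP=\psi^{-1}P\psi$. By \eqref{normal},
\begin{equation}\label{Phat}
\hP w=-w''-2i\omega w'-i\omega'w+r^{-2}\Lambda w\qquad\text{on the end},
\end{equation}
with $\omega=\lambda+O(r^{-2})$ and $\omega'=O(r^{-3})$.

\subsection{The spaces and the linear theorem}
Choose smooth real vector fields $Z_0,\dots,Z_L$ that span every tangent space of $M^\circ$. We require that, on the end, $Z_0=\pa_r$ and $Z_1,\dots,Z_L$ are vector fields on $\pa M$ independent of $r$. Put
\[
D_0=Z_0,\qquad D_j=r^{-1}Z_j\ \ (j\geq1),\qquad \bD w=(r^{-1}w,D_0w,\dots,D_Lw).
\]
We write $D^\alpha$ and $Z^\beta$ for products of $|\alpha|$ and $|\beta|$ of these fields, in any order. We call $\beta$ \emph{angular} if $Z_0$ does not occur in $Z^\beta$.

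A smooth function $a$ is \emph{tame} if every $Z^\beta a$ is bounded. Elements of $C^\infty(M)$, nonpositive powers of $r$, $e^{\pm i\lambda r}$ and $(r^\nu\psi)^{\pm1}$ are all tame. The commutators $[Z_i,D_j]$ and $[D_i,D_j]$ are tame combinations of $D_0,\dots,D_L$, and $Z_jr^\gamma$ is a tame multiple of $r^\gamma$. Reordering vector fields and powers of $r$ therefore changes the norms below only to equivalent ones.

Let $d\mu=m^{-2}dg$, which is $dr\,dy$ on the end. Define
\[
\|w\|_{s,k}^2=\sum_{|\alpha|\leq s,\ |\beta|\leq k}\int_{M^\circ}|D^\alpha Z^\beta w|^2\,d\mu .
\]
Over a compact set this is the $H^{s+k}$ norm. Let $\cX^{s,k}$ and $\cY^{s,k}$ be the Hilbert spaces with norms
\[
\|w\|_{\cX^{s,k}}=\|r^{1/2-\delta}\bD w\|_{s+1,k},\qquad
\|G\|_{\cY^{s,k}}=\|r^{3/2-\delta}G\|_{s,k}.
\]
Cutting off and mollifying shows that $C_c^\infty(M^\circ)$ is dense in $\cY^{s,k}$.

\begin{thm}\label{linear}
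Let $s,k\geq0$ be any integers and let $0<\delta<1/2$. For each $G\in\cY^{s,k}$ the equation $\hP w=G$ has exactly one solution $w=\cR G$ in $\cX^{s,k}$, and $\cR\colon\cY^{s,k}\to\cX^{s,k}$ is bounded.
\end{thm}

The proof occupies Section~\ref{sec:linear}. Everywhere else we assume \eqref{hyp}.

\subsection{Multiplicative properties}
Divide $M^\circ$ into $\Omega_0=M_{r_0}$ and the slabs $\Omega_j=\{j-1\leq r-r_0\leq j\}$, $j\geq1$. For $F\in H^{k+1}_{\rm loc}$, let $\|F\|_\cA$ be the supremum over $j$ of the norm $\|F\|_{1,k}$ taken over $\Omega_j$. This is finite if $F$ is tame. We measure the size of solutions by
\[
\|u\|_*=\sum_{|\alpha|\leq2}\|r^{\nu-\delta}D^\alpha u\|_\cA,\qquad
\|u\|_{*,\infty}=\sum_{|\alpha|\leq2}\|r^{\nu-\delta}D^\alpha u\|_{L^\infty}.
\]
We shall use the following inequality for a function $a(r)$ with values in a Hilbert space:
\begin{equation}\label{growth}
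\sup_{r\geq t}\,r^{-2\delta}\|a(r)\|^2\leq2\int_t^\infty r^{1-2\delta}\big(\|a'\|^2+r^{-2}\|a\|^2\big)\,dr .
\end{equation}
It holds because $|(r^{-2\delta}\|a\|^2)'|$ is at most twice the integrand, while finiteness of the integral forces $\liminf_{r\to\infty}r^{-2\delta}\|a\|^2=0$.

\begin{lemma}\label{algebra}
We have
\[
\|F_1F_2\|_\cA\lesssim\|F_1\|_\cA\|F_2\|_\cA,\qquad
\|r^{-2}F\|_{\cY^{1,k}}\lesssim\|F\|_\cA,\qquad
\|\psi w\|_*\lesssim\|w\|_{\cX^{1,k}} .
\]
\end{lemma}

\begin{proof}
On $\Omega_0$ the first estimate is the algebra property of $H^{k+1}$, valid since $k+1>n/2$. On a slab, the Leibniz rule gives terms $(D^\alpha Z^\beta F_1)(Z^\gamma F_2)$ with $|\alpha|\leq1$ and $|\beta|+|\gamma|\leq k$, and similar terms with $F_1$ and $F_2$ exchanged. Uniformly in $j$, the first factor is bounded in $L^2_rH^{k-|\beta|}$, and the second in $H^1_rH^{k-|\gamma|}\subset L^\infty_rH^{k-|\gamma|}$. The two Sobolev exponents are nonnegative and their sum exceeds $\frac12\dim\pa M$. By the Sobolev and H\"older inequalities on $\pa M$, the product is bounded in $L^2(\Omega_j)$.

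The second estimate follows from $\sum_{j\geq1}j^{3-2\delta}j^{-4}<\infty$.

For the third, since $r^\nu\psi$ is tame, it suffices to bound $r^{-\delta}D^\alpha Z^\beta w$ in $L^2(\Omega_j)$ for $|\alpha|\leq3$ and $|\beta|\leq k$. If $|\alpha|\geq1$ or $j=0$, this is immediate from the definition of $\cX^{1,k}$. Otherwise apply \eqref{growth} to $Z^\beta w$, with values in $L^2(\pa M)$.
\end{proof}

\begin{cor}\label{nonlinear}
If $\|u_1\|_*,\|u_2\|_*\leq1$, then
\[
\|\psi^{-1}(N[u_1]-N[u_2])\|_{\cY^{1,k}}\lesssim(\|u_1\|_*+\|u_2\|_*)\,\|u_1-u_2\|_* .
\]
\end{cor}

\begin{proof}
The difference $N[u_1]-N[u_2]$ is a tame combination of products of $d\geq p$ factors. Up to complex conjugation, one factor has the form $D^\alpha(u_1-u_2)$ and the others have the form $D^\alpha u_1$ or $D^\alpha u_2$, always with $|\alpha|\leq2$. After division by $\psi$, such a product is $r^{\nu-d(\nu-\delta)}$ times a function whose $\cA$ norm has the stated bound. By \eqref{room} the exponent is less than $-2$, so the second estimate of Lemma~\ref{algebra} applies.
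\end{proof}

\subsection{Module regularity}
The space $H_+=H_+^{2,-1/2-\delta;1,k}$ of \cite{GHSZ} depends on a choice of collar $\{r\geq r_1\}$, and we allow any $r_1\geq r_0$. In our notation it consists of the $u\in H^2_{\rm loc}$ with finite norm
\begin{equation}\label{Hplus}
\|u\|_{H_+}^2=\|u\|_{H^{k+3}(M_{r_1})}^2+\sum\int_{r\geq r_1}r^{-1-2\delta}|D^\alpha AZ^\beta u|^2\,dg .
\end{equation}
The sum is over $|\alpha|\leq2$, angular $\beta$ with $|\beta|\leq k$, and $A\in\{1,\ r(\pa_r-i\lambda),\ Z_1,\dots,Z_L\}$.

\begin{lemma}\label{compare}
We have $\|w\|_{\cX^{0,0}}+\|\psi w\|_{*,\infty}\lesssim\|\psi w\|_{H_+}\lesssim\|w\|_{\cX^{1,k}}$.
\end{lemma}

\begin{proof}
On $M_{r_1}$ this follows from $H^{k+3}\subset C^2$. By \eqref{psi}, conjugation by $\psi$ changes $D_j$ and $Z_j$ by tame functions, and it turns $r(\pa_r-i\lambda)$ into $r\pa_r$ plus a tame function. Also $r\bD=(1,r\pa_r,Z_1,\dots,Z_L)$ on the end. For $u=\psi w$, the sum in \eqref{Hplus} is therefore comparable to
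\[
\sum_{\alpha,\beta}\int_{r\geq r_1}r^{1-2\delta}|D^\alpha Z^\beta\bD w|^2\,d\mu ,
\]
with the same range of $\alpha$ and $\beta$. This lies between the squared $\cX^{0,0}$ and $\cX^{1,k}$ norms over $\{r\geq r_1\}$, up to constants. For the pointwise bound, apply \eqref{growth} to $D^\alpha w$, $|\alpha|\leq2$, with values in $H^k\subset L^\infty(\pa M)$.
\end{proof}

\section{Proof of Theorem~\ref{linear}}\label{sec:linear}

In this section $s,k\geq0$ are arbitrary integers and $0<\delta<1/2$.

\subsection{Elliptic estimate}
We first reduce the $\cX^{s,k}$ norm to the terms that the energy estimate controls.

\begin{lemma}\label{elliptic}
For $w\in C^\infty(M^\circ)$,
\[
\|w\|_{\cX^{s,k}}\lesssim\|r^{1/2-\delta}\hP w\|_{s,k}
+\sum_{\beta\ {\rm angular},\ |\beta|\leq k}\|r^{1/2-\delta}\bD Z^\beta w\|_{0,0}.
\]
\end{lemma}

\begin{proof}
By \eqref{Phat}, $\hP$ is a tame combination of the components of $D^\alpha\bD$, $|\alpha|\leq1$. This class of operators is preserved by taking commutators with the $Z_j$.

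Suppose $k=0$. Near a point $(r_*,y_*)$ of the end, use the coordinates $(r-r_*,\,r_*(y-y_*))$. On a coordinate ball $B'$ of fixed small radius, the $D_j$ span uniformly, $\hP$ is uniformly elliptic, and all their coefficients are bounded in $C^\infty$, independently of the point. Let $B$ be the concentric ball of half the radius, and let $w_B$ be the mean of $w$ over $B'$. The interior estimate for $w-w_B$ reads
\[
\|w-w_B\|_{H^{s+2}(B)}\lesssim\|\hP w\|_{H^s(B')}+|w_B|\,\|\hP1\|_{H^s(B')}+\|w-w_B\|_{L^2(B')} .
\]
Since $r\hP1$ is tame, Poincar\'e's inequality gives
\[
\|\bD w\|_{H^{s+1}(B)}\lesssim\|\hP w\|_{H^s(B')}+\|\bD w\|_{L^2(B')} .
\]
Cover $M^\circ$ by such balls $B$, using ordinary charts on a compact part, so that the $B'$ have bounded overlap. The weight $r^{1-2\delta}m^{-2}$ is comparable to a constant on each $B'$. Squaring and summing with this weight proves the case $k=0$.

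For $k\geq1$, apply that case to $Z^\beta w$ with $|\beta|=k$. The commutator term satisfies
\[
\|r^{1/2-\delta}[\hP,Z^\beta]w\|_{s,0}\lesssim\|w\|_{\cX^{s,k-1}} .
\]
If $\beta$ is not angular, then $\|r^{1/2-\delta}\bD Z^\beta w\|_{0,0}\lesssim\|w\|_{\cX^{s,k-1}}$ as well, because $Z_0=D_0$. The lemma follows by induction on $k$.
\end{proof}

\subsection{Energy estimate}
For a function $w$ on the end, put
\[
E=|w'|_k^2-r^{-2}|w|_{k+1}^2,\qquad \cE=|w'|_k^2+r^{-2}|w|_{k+1}^2 .
\]

\begin{prop}\label{energy}
There is $R>r_0$ such that, for every smooth $w$ and every $r\geq R$,
\begin{equation}\label{monotone}
(r^{2-2\delta}E)'\geq\delta\,r^{1-2\delta}\cE-\frac2\delta\,r^{3-2\delta}|\hP w|_k^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{slow} and the symmetry of $\Lambda$,
\[
E'=2\Re\ang{\Lambda^k(w''-r^{-2}\Lambda w),w'}+2r^{-3}|w|_{k+1}^2+O(r^{-2})\cE .
\]
By \eqref{Phat}, $w''-r^{-2}\Lambda w=-2i\omega w'-i\omega'w-\hP w$. The first of these three terms contributes nothing to the real part. The second contributes $O(r^{-3})|w|_k|w'|_k=O(r^{-2})\cE$. Hence
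\begin{multline*}
(r^{2-2\delta}E)'=r^{1-2\delta}\Big((2-2\delta)|w'|_k^2+2\delta r^{-2}|w|_{k+1}^2+O(r^{-1})\cE\Big)\\
-2r^{2-2\delta}\Re\ang{\Lambda^k\hP w,w'} .
\end{multline*}
For large $r$ the first term on the right is at least $\frac32\delta r^{1-2\delta}\cE$. The second is at most $\frac\delta2r^{1-2\delta}\cE+\frac2\delta r^{3-2\delta}|\hP w|_k^2$ in absolute value.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{rellich}
If $\hP w=0$ on $M^\circ$ and $\int^\infty|w'|_0^2\,dr<\infty$, then $w=0$.
\end{prop}

\begin{proof}
The function $u=\psi w$ is smooth and $Pu=0$. Put $v=mu=e^{i\phi}w$. Since $V$ is real, Green's formula gives
\[
0=-\Im\int_{M_r}\bar u\,Pu\,dg=\Im\ang{v',v}=\omega|w|_0^2+\Im\ang{w',w}.
\]
Thus $\lambda|w|_0\leq|w'|_0$, so $\sigma=|v|_0^2$ and $|v'|_0^2$ are integrable in $r$.

By \eqref{normal}, $v''=(r^{-2}\Lambda-\omega^2)v$. Set $F=|v'|_0^2+\omega^2\sigma-r^{-2}|v|_1^2$. Using \eqref{slow}, we find that for large $r$
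\[
(rF)'=|v'|_0^2+(\lambda^2-cr^{-2})\sigma+r^{-2}\big(1+O(r^{-1})\big)|v|_1^2\geq\tfrac12\lambda^2\sigma .
\]
As $F$ is bounded above by an integrable function, the increasing function $rF$ has a nonpositive limit. Therefore $-rF\geq\frac12\lambda^2\int_r^\infty\sigma$. We also have $\sigma''=4|v'|_0^2-2F$ and $(\sigma')^2\leq4\sigma|v'|_0^2$. So, for all large $r$ at which $\sigma(r)>0$,
\begin{equation}\label{logconvex}
(\log\sigma)''\geq-\frac{2F}{\sigma}\geq\frac{\lambda^2}{r\sigma(r)}\int_r^\infty\sigma\geq0 .
\end{equation}

Suppose that $\sigma(t)>0$ for some large $t$, and choose $K>0$ with $(\log\sigma)'(t)\geq-K$. By convexity, $(\log\sigma)'\geq-K$ to the right of $t$ for as long as $\sigma$ is positive. Hence $\sigma$ never vanishes there, and $\int_r^\infty\sigma\geq\sigma(r)/K$ for $r\geq t$. Now \eqref{logconvex} gives $(\log\sigma)''\geq\lambda^2/(Kr)$. Thus $(\log\sigma)'\to+\infty$, contrary to the integrability of $\sigma$. So $u$ vanishes for large $r$, and everywhere by unique continuation.
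\end{proof}

\subsection{Solvability}

\begin{proof}[Proof of Theorem~\ref{linear}]
Uniqueness follows from Proposition~\ref{rellich}. For existence, let $T\geq R+1$ and consider functions $w\in C^\infty(M_T)$ with $w'(T)=0$. Write $\|\cdot\|_{\cY_T}$ for the $\cY^{0,k}$ norm taken over $M_T$, and put
\[
[w]_T^2=\|w\|_{H^{k+2}(M_R)}^2+\int_R^Tr^{1-2\delta}\cE\,dr .
\]
Integrate \eqref{monotone} from $R$ to $T$. The boundary condition gives $E(T)\leq0$, and the trace theorem gives $-E(R)\lesssim\|w\|_{H^{k+2}(M_R)}^2$. Estimating this last norm by interior regularity, we obtain, uniformly in $T$,
\begin{equation}\label{semi}
[w]_T\lesssim\|\hP w\|_{\cY_T}+\|w\|_{L^2(M_{R+1})} .
\end{equation}

We claim that, uniformly for all sufficiently large $T$,
\begin{equation}\label{apriori}
[w]_T\lesssim\|\hP w\|_{\cY_T}.
\end{equation}
If not, then by \eqref{semi} there are $T_j\to\infty$ and corresponding $w_j$ with $\|w_j\|_{L^2(M_{R+1})}=1$, $\|\hP w_j\|_{\cY_{T_j}}\to0$ and $[w_j]_{T_j}$ bounded. The $w_j$ are then bounded in $H^1$ on each compact set. A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Its limit $w$ is nonzero and satisfies $\hP w=0$ and $\int_R^\infty r^{1-2\delta}|w'|_0^2\,dr<\infty$. This contradicts Proposition~\ref{rellich}.

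Now let $G\in C_c^\infty(M^\circ)$. By \eqref{apriori} and the Fredholm alternative, for large $T$ there is $w_T\in C^\infty(M_T)$ with $\hP w_T=G$, $w_T'(T)=0$ and $[w_T]_T\lesssim\|G\|_{\cY^{0,k}}$. Take a weak limit along a sequence $T\to\infty$. This gives a solution of $\hP w=G$ on $M^\circ$, which is smooth by elliptic regularity and has $[w]_\infty\lesssim\|G\|_{\cY^{0,k}}$. The sum in Lemma~\ref{elliptic} is bounded by a multiple of $[w]_\infty$, so $\|w\|_{\cX^{s,k}}\lesssim\|G\|_{\cY^{s,k}}$. The general case follows by density.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The incoming wave}

\begin{lemma}\label{incoming}
We have
\begin{gather}
\|u_-^\sharp\|_*+\|u_-^\sharp\|_{*,\infty}+\|u_-\|_{*,\infty}+\|\psi^{-1}Pu_-^\sharp\|_{\cY^{1,k}}\lesssim\|f\|_{H^{k+2}},\label{in1}\\
\|\psi^{-1}(u_-^\sharp-u_-)\|_{\cX^{s,k}}\lesssim\|f\|_{H^{k+2+s}},\qquad s=0,1.\label{in2}
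\end{gather}
\end{lemma}

\begin{proof}
The operator $S=(1+r^{-2}\Delta_0)^{-1}$ satisfies $S'=2r^{-1}S(1-S)$. So for $q\geq1$, $\pa_r^qS$ is $r^{-q}S(1-S)$ times a polynomial in $S$. The spectral theorem then gives, for $q\geq0$, $t\in\RR$ and $j=0,1,2$,
\begin{equation}\label{mollify}
\|\pa_r^qf_r\|_{H^{t+j}}\lesssim r^j\|f\|_{H^t},\qquad
\|\pa_r^q(f_r-f)\|_{H^{t-j}}\lesssim r^{-j}\|f\|_{H^t}.
\end{equation}
Take $t=k+2$. For $|\alpha|\leq3$ and $|\beta|\leq k$, a product $D^\alpha Z^\beta$ contains at most $k+2$ angular derivatives, or else $k+3$ of them together with a factor $r^{-3}$. Thus $D^\alpha Z^\beta f_r$ is bounded in $L^2(\pa M)$, which bounds the first term in \eqref{in1}. The next two are bounded because $H^{k+2}\subset C^2(\pa M)$.

On the end, $\Delta_g=-\pa_r^2-2(\nu/r+\rho'/\rho)\pa_r+r^{-2}\Delta_{h(1/r)}$ and $r^2\rho'/\rho$ is tame. Hence
\[
r^{\nu+2}e^{i\lambda r}Pu_-^\sharp=\chi\big(-r^2f_r''+2i\lambda r^2f_r'+\Delta_{h(1/r)}f_r\big)+c_1f_r'+c_2f_r ,
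\]
with $c_1,c_2$ tame and supported in the end. By \eqref{mollify} the right side has $\cA$ norm $O(\|f\|_{H^{k+2}})$. Here the second estimate in \eqref{mollify} handles the two terms containing $r^2$, and the first handles the rest. Lemma~\ref{algebra} now completes the proof of \eqref{in1}.

The function in \eqref{in2} is a tame multiple of $f_r-f$, supported in the end. For $0\leq j\leq s+2$, \eqref{mollify} gives
\[
r^{-j}\|\pa_r^q(f_r-f)\|_{H^{k+j}}\lesssim r^{-1}\|f\|_{H^{k+2+s}} .
\]
Since $\int^\infty r^{1-2\delta}r^{-2}\,dr<\infty$, this proves \eqref{in2}.
\end{proof}

\subsection{Contraction mapping}
For $w\in\cX^{1,k}$ define
\[
\Phi(w)=\cR\,\psi^{-1}\big(N[u_-^\sharp+\psi w]-Pu_-^\sharp\big).
\]
Write $\|f\|$ for the $H^{k+2}$ norm of $f$, and $\|w\|$ for the $\cX^{1,k}$ norm of $w$. By Theorem~\ref{linear}, Lemma~\ref{algebra}, Corollary~\ref{nonlinear} and \eqref{in1}, there is a constant $C_1$ such that, when $f$, $w_1$ and $w_2$ are small,
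\[
\|\Phi(0)\|\leq C_1\|f\|,\qquad
\|\Phi(w_1)-\Phi(w_2)\|\leq C_1\big(\|f\|+\|w_1\|+\|w_2\|\big)\|w_1-w_2\| .
\]
If $\epsilon$ is small, $\Phi$ has Lipschitz constant at most $\frac12$ on the closed ball of radius $2C_1\|f\|$, and so maps this ball into itself. Let $w$ be its fixed point there. Then
\[
u=u_-^\sharp+\psi w
\]
solves \eqref{eq} and lies in $H^{k+3}_{\rm loc}\subset C^2$. By Lemma~\ref{compare}, $\|u-u_-^\sharp\|_{H_+}\leq C\|f\|_{H^{k+2}}$.

\subsection{Outgoing boundary data}

\begin{prop}\label{limit}
If $w\in\cX^{0,k}$ and $\hP w\in\cY^{0,k}$, then there is $b\in H^k$ with $\|w(r)-b\|_{H^k}=O(r^{-1/2+\delta})$.
\end{prop}

\begin{proof}
The function $r^{1/2-\delta}w'$ and its derivative lie in $L^2(dr;H^k)$, so $\|w'(r)\|_{H^k}=O(r^{-1/2+\delta})$. It therefore suffices to show that $z=w'+2i\lambda w$ converges in $H^k$ at this rate. By \eqref{Phat},
\[
z'=r^{-2}\Lambda w-2i(\omega-\lambda)w'-i\omega'w-\hP w .
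\]
The hypotheses show that $z$ is locally $H^1$ in $r$ with values in $H^k$, and that
\[
r^{3/2-\delta}z'\in L^2(dr;H^{k-1}),\qquad r^{-1/2-\delta}z\in L^2(dr;H^{k+1}).
\]
Let $I=[t,2t]$, and choose $\tau\in I$ at which $\|z\|_{H^{k+1}}^2$ is at most its mean over $I$. For $r\in I$, the Cauchy--Schwarz inequality gives
\[
\|z(r)-z(\tau)\|_{H^k}^2\leq2\int_I\|z'\|_{H^{k-1}}\|z-z(\tau)\|_{H^{k+1}}
\lesssim t^{-3/2+\delta}\,t^{1/2+\delta}.
\]
So the oscillation of $z$ over $[t,2t]$ is $O(t^{-1/2+\delta})$ in $H^k$. Summing over dyadic intervals finishes the proof.
\end{proof}

The proposition applies to the fixed point $w$. For large $r$ we have $r^\nu u=e^{-i\lambda r}f_r+e^{i\lambda r}\theta w$. Here $\|f_r-f\|_{H^k}=O(r^{-2})$ by \eqref{mollify}, and $\theta=1+O(r^{-1})$ in $C^\infty(\pa M)$. This proves \eqref{expansion}.

\subsection{Uniqueness}

\begin{prop}\label{unique}
There is $\eta_0>0$ with the following property. If $u_1$ and $u_2$ solve \eqref{eq}, if $\|u_1\|_{*,\infty},\|u_2\|_{*,\infty}\leq\eta_0$, and if $\psi^{-1}(u_1-u_2)\in\cX^{0,0}$, then $u_1=u_2$.
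\end{prop}

\begin{proof}
Let $W=\psi^{-1}(u_1-u_2)$ and $\eta_0\leq1$. Expand $N[u_1]-N[u_2]$ as in Corollary~\ref{nonlinear}. Since $(p-1)(\nu-\delta)>2$ by \eqref{room}, we get the pointwise bound
\[
|\hP W|\lesssim\eta_0\,r^{-2}\sum_{|\alpha|\leq2}|D^\alpha W| .
\]
Hence $\|\hP W\|_{\cY^{0,0}}\lesssim\eta_0\|W\|_{\cX^{0,0}}$. Theorem~\ref{linear}, with both indices zero, now gives $\|W\|_{\cX^{0,0}}\lesssim\eta_0\|W\|_{\cX^{0,0}}$. So $W=0$ if $\eta_0$ is small.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main2}]
Let $\tilde u$ be a solution for which either $\tilde u-u_-^\sharp$ or $\tilde u-u_-$ has $H_+$ norm less than $\eta$. By Lemmas~\ref{compare} and \ref{incoming},
\[
\|u\|_{*,\infty}+\|\tilde u\|_{*,\infty}\lesssim\epsilon+\eta,\qquad \psi^{-1}(\tilde u-u)\in\cX^{0,0}.
\]
Choose $\eta$ small, and then $\epsilon$ small with $C\epsilon<\eta$. Proposition~\ref{unique} gives $\tilde u=u$. This completes (i) and proves the first assertion of (iii).

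If $f\in H^{k+3}$, then \eqref{in2} with $s=1$ and Lemma~\ref{compare} give $\|u-u_-\|_{H_+}\lesssim\|f\|_{H^{k+3}}$. Conversely, suppose that $u-u_-\in H_+$, and take a slab on which $r\geq r_1$ and $\chi=1$. There $u-u_-$ lies in $L^2_rH^{k+3}$ by \eqref{Hplus}, and so does $u$, since $u\in H^{k+3}_{\rm loc}$. Hence $u_-$ lies in this space too, which means that $f\in H^{k+3}$.
\end{proof}

\end{document}
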